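\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Algebraic degeneracy of families of entire curves\\ in generic hypersurfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\geq 3$ and every $d\geq n+2$, a generic hypersurface of degree $d$ in $\PP^n_\C$ has a proper subvariety containing all the entire curves which deform holomorphically with the hypersurface.
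\begin{center}\textbf{R\'esum\'e}\end{center}
Pour $n\geq 3$ et $d\geq n+2$, une hypersurface g\'en\'erique de degr\'e $d$ dans $\PP^n_\C$ poss\`ede une sous-vari\'et\'e stricte contenant toutes les courbes enti\`eres qui se d\'eforment holomorphiquement avec elle.
\end{abstract}

\section{Introduction}

The Green--Griffiths--Lang conjecture predicts that the entire curves of a smooth hypersurface of degree $d\geq n+2$ in $\PP^n$ lie in a proper subvariety. For generic hypersurfaces, algebraic degeneracy was obtained by Rousseau \cite{Rou} for $n=4$ and $d\geq 593$, and by Diverio, Merker and Rousseau \cite{DMR} for all $n$ and large $d$. Hyperbolicity in large degree is due to Siu \cite{Siu} and Brotbek \cite{Br}, with polynomial bounds by B\'erczi and Kirwan \cite{BK}. Recently Guo, Hou and Xie proved the conjecture for surfaces \cite{GHX2}. They also proved that almost every hypersurface of degree $d\geq 2n-2$ is hyperbolic when $n$ is large \cite{GHX}. For $n+2\leq d\leq 2n-3$ every hypersurface contains lines, and they ask whether entire curves are still degenerate in almost every hypersurface \cite[\S 1.8]{GHX}.

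We treat the whole range $d\geq n+2$, in every dimension, for the curves which move with the hypersurface. Let $S_d$ be the space of forms of degree $d$, let $X_F$ be the hypersurface defined by $F\in S_d$, and let $\X\subset S_d\times\PP^n$ be the universal hypersurface. A \emph{family of entire curves} is a holomorphic map $f:\C\times U\to\C^{n+1}$, with $U$ a nonempty connected open subset of $S_d$, such that each $f(\cdot,F)$ defines a nonconstant map $\C\to X_F$. The set $U$ may be arbitrarily small, and no growth condition is imposed.

\begin{theorem}\label{main}
Let $n\geq 3$ and $d\geq n+2$. There is a polynomial $\Theta(F,x)$ over $\Qb$, homogeneous in $x$ and not identically zero on $\X$, such that $\Theta(F,f(z,F))\equiv 0$ for every family of entire curves. Thus, for $F$ in a dense Zariski open set, $Y_F=X_F\cap\{\Theta(F,\cdot)=0\}$ is a proper subvariety of $X_F$, and it contains every entire curve of $X_F$ which belongs to a family.
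\end{theorem}

The bound is that of the conjecture. The statement fails for $d\leq n$, where $X_F$ is covered by lines, and for quartic surfaces. The theorem answers the question of \cite{GHX} for every class of curves that depends holomorphically on finitely many parameters.

\begin{corollary}\label{cor}
Let $n\geq3$ and $d\geq n+2$. Let $g_i:\C\times B_i\to\C^{n+1}$ be countably many holomorphic maps, where the $B_i$ are connected complex manifolds. For almost every $F\in S_d$, every nonconstant curve $[g_i(\cdot,b)]$ contained in $X_F$ is contained in $Y_F$.
\end{corollary}

This applies, for instance, to all curves whose homogeneous coordinates are obtained from polynomials by finitely many sums, products, compositions, substitutions in theta functions, and solutions of monic linear differential equations. Theorem \ref{main} also shows that $Y_F$ contains all rational and elliptic curves of a very general $X_F$. That these are not Zariski dense also follows from the proof of Lang's geometric conjecture announced in \cite{OA}.

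The theorem falls short of the conjecture for generic hypersurfaces. Unlike a rational curve, an entire curve on a very general hypersurface is not known to belong to a family, and we do not remove this hypothesis. In \cite{GHX} it is bypassed by approximate families, at the price of a small loss in the height inequalities. Our argument in degree $n+2$ tolerates no loss.

As for Clemens \cite{Cl}, Ein \cite{Ein} and Voisin \cite{Voi}, the starting point is to differentiate the curve with respect to the equation. In Section 2 we turn these derivatives into vector fields without poles on a field with a product formula. This way of reading Nevanlinna theory comes from \cite{Gu} and \cite{BDHS}.

In Section 3 we prove a bend-and-break statement: too many such vector fields force a rational curve. It uses explicit jet differentials, the Pad\'e determinants, and the harmonic series which appears in Demailly's work \cite{De}. The idea of producing rational curves from finite jets occurs in a recent proof of the Miyaoka--Mori criterion, described in \cite[\S 1.6]{GHX}.

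In Section 4 we apply this to $X_F$ seen as a hyperplane section of a hypersurface of $\PP^{n+1}$, which is still not uniruled. Passing to a higher dimension is in the spirit of Riedl and Yang \cite{RY}. We also need a version for quadric sections.

The last section completes the proof. Curves with a small linear span are handled there by refining the Wronskian comparison of \cite[\S 2.1]{GHX}.

\section{Vector fields}

We consider a countable field $\M\supset\Qb$ with a family of ultrametric absolute values $|\cdot|_v$, trivial on $\Qb$ and indexed by a measure space. We assume that for $g\neq0$ the function $\log|g|_v$ is integrable, with integral $0$.

For a nonzero vector or polynomial $y$, let $\|y\|_v$ be the largest absolute value of its coefficients, and put $\hgt y=\int\log\|y\|_v\,dv\geq0$. The height of a subspace of $\M^r$ is that of its Pl\"ucker vector. Heights add under tensor products and, by Gauss's lemma, under products of polynomials.

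Let $K$ be the set of $g$ such that $|g|_v\leq1$ for almost all $v$. By the product formula $K$ is a field, and it is algebraically closed in $\M$. After discarding a null set, all the absolute values are trivial on $K$. A subspace has height zero if and only if it is defined over $K$.

\begin{lemma}\label{heights}
Let $W\subset\M^r$ be a subspace of dimension $\rho$.

(i) For a filtration of $\M^r$ by coordinate subspaces, $\hgt(\mathrm{gr}\,W)\leq\hgt W$. The image of $W$ under a linear map defined over $K$ has height at most $\hgt W$.

(ii) Inside the polynomial ring in $k$ sets of $r$ variables, the subspace $W'=S^{e_1}W\otimes\dots\otimes S^{e_k}W$ has height $\frac{e_1+\dots+e_k}{\rho}\dim W'\cdot\hgt W$.
\end{lemma}

\begin{proof}
The nonzero Pl\"ucker coordinates of $\mathrm{gr}\,W$ are among those of $W$. After a change of basis over $K$, an image of $W$ is one of two graded pieces. This gives (i).

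For (ii), at each $v$ take the echelon basis of $W$ attached to a largest Pl\"ucker coordinate. This basis and the corresponding monomial basis of $W'$ have Pl\"ucker vectors of norm one. A change of basis of $W$ with determinant $c$ acts on $W'$ with determinant $c^{(e_1+\dots+e_k)\dim W'/\rho}$.
\end{proof}

A derivation $D$ of $\M$ is \emph{integral} if it preserves the ring $\mathcal O_v=\{|g|_v\leq 1\}$ for almost all $v$. The integral derivations preserve $K$. They form a $K$-vector space $\D$ which is stable under brackets. They act on vectors and forms coefficientwise.

\begin{proposition}\label{field}
If Theorem \ref{main} fails for $(n,d)$, there are a field $\M$ as above and a point $(F,x)\in\X(\M)$ such that:
\begin{enumerate}
\item[(a)] $(F,x)$ is a generic point of $\X$ over $\Qb$, $F\in S_d(K)$, and $\hgt x=1$;
\item[(b)] every $G\in S_d(K)$ is equal to $DF$ for some $D\in\D$;
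\item[(c)] for every finitely generated subfield $L\subset\M$ there are $u\in K$ and $D\in\D$ with $D|_L=0$ and $Du=1$;
\item[(d)] some $D_0\in\D$ has its kernel contained in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate the polynomials $\Theta_1,\Theta_2,\dots$ over $\Qb$ which are homogeneous in $x$ and nonzero on $\X$, starting with $\Theta_1=x_0$. For each $j$ there is a family $f$ on which $\Theta_1\cdots\Theta_j$ does not vanish identically. Replace $z$ by $e^z$, and add variables $u_1,\dots,u_j$ on which $f$ does not depend.

Let $\M_j$ be the countable field of meromorphic functions generated over $\Qb$ by the coordinates of $(F,u)$, the functions $x_a=f_a/f_0$, and all their partial derivatives. Choose as origin a point where all nonzero elements of $\M_j$ are finite and nonzero. Rescale the local coordinates in $(F,u)$ so that everything is defined near the closed unit polydisc.

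For $r\geq2$ consider the polydisc of radius $r$ in $z$ and radius $1-1/r$ in the other variables. Let $\Omega_r$ be the disjoint union of two measure spaces. The first is the distinguished boundary, with its probability measure and the usual absolute values. The second is the set of prime divisors not containing the origin, with the absolute values $e^{-\ord}$. The mass of a divisor is its Nevanlinna counting function, averaged over the discs joining the origin to the distinguished boundary. Jensen's formula reads
\[
\int_{\Omega_r}\log|g|_v\,dv=\log|g(0)|.
\]
Put $T(r,g)=\int_{\Omega_r}\log^+|g|_v\,dv$ and $T(r)=\int_{\Omega_r}\log\|x\|_v\,dv$. The curves are transcendental, so $T(r)/\log r\to\infty$.

Let $\partial$ be a partial derivative. Apply the one-variable lemma on the logarithmic derivative in the corresponding variable, and average over the other angles using the concavity of the logarithm. For $r'>r$, the mean of $\log^+|\partial g/g|$ on the distinguished boundary is then
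\[
O\Big(\log^+T(r',g)+\log r'+\log^+\frac1{r'-r}\Big).
\]
By Borel's lemma it is $O(\log^+T(r,g)+\log r)$ outside a set of radii of finite measure. At a prime divisor we have $|\partial g|_v\leq\max(1,|g|_v)^2$. We now argue by induction on an expression of $g\in\M_j$ in terms of the generators. Outside a set of finite measure,
\begin{equation}\label{ldl}
T(r,g)\leq (C+o(1))T(r),\qquad
\int_{\Omega_r}\log^+\frac{|\partial g|_v}{\max(1,|g|_v)^2}\,dv=o(T(r)),
\end{equation}
where $C$ depends on the expression but not on $j$. If $\partial g/\partial z=0$, then $T(r,g)=O(1)$.

There are countably many expressions. Choose $r_j$ with $T(r_j)\geq j$ such that, for the first $j$ expressions, the error terms above and $|\log|g(0)||$ are at most $T(r_j)/j$ whenever $g$ is defined and nonzero. Divide the measure of $\Omega_{r_j}$ by $T(r_j)$.

Fix a nonprincipal ultrafilter. Let $\M$ be the subfield of the ultraproduct of the $\M_j$ generated over $\Qb$ by $F$, the $u_i$, the $x_a$ and their derivatives. The ultraproduct of the Banach lattices $L^1(\Omega_{r_j})$ is again a space $L^1(\Omega)$ \cite{DK}. Each $g\in\M^*$ thus defines $\log|g|\in L^1(\Omega)$, with integral zero. The archimedean parts have mass $1/T(r_j)\to0$. Since $\M$ is countable, almost every $v\in\Omega$ therefore gives an ultrametric absolute value, trivial on $\Qb$.

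By (\ref{ldl}) all partial derivatives are integral. Property (a) holds by construction. The derivatives with respect to $F$, $u_i$ and $z$ give (b), (c) and (d).
\end{proof}

By (c), at any stage of an argument we can introduce \emph{new parameters}. These are elements of $K$ which are algebraically independent over the finitely many elements already in use. We can prescribe the values in $K$ of an integral derivation on them, without changing its values on those earlier elements.

\section{Jet differentials}

For power series $\varphi,\psi$ in $\varepsilon$, let $\Delta_b(\varphi,\psi)$ be the determinant of the linear map
\[
(A,B)\longmapsto A\varphi+B\psi \bmod \varepsilon^{2b},\qquad \deg A,\deg B<b .
\]
We have $\Delta_b(g\varphi,g\psi)=g(0)^{2b}\Delta_b(\varphi,\psi)$. If $\psi=\sum\psi_j\varepsilon^j$, then $\Delta_b(1,\psi)=\pm\det(\psi_{b+i-j})_{0\leq i,j<b}$. So $\Delta_b$ is a jet differential on $\PP^1$ of order $2b-1$ and weight $b^2$, with values in $\mathcal O(2b)$. The next lemma is classical in the theory of Pad\'e approximants.

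\begin{lemma}\label{pade}
If $\Delta_b(1,\psi)=0$ for $b_0\leq b\leq b_1$, then $\psi$ agrees modulo $\varepsilon^{b_1+1}$ with a rational function of degree less than $b_0$.
\end{lemma}

\begin{proof}
Take $(A,B)\neq0$ of minimal degree $e<b_0$ such that $j=\ord(A+B\psi)\geq2b_0$. By minimality $(A,B)=\varepsilon^i(A_0,B_0)$ with $A_0,B_0$ coprime, and then $B_0(0)\neq0$. If $j-e>b_1$, the function $-A_0/B_0$ is the required one.

Otherwise $b=j-e$ lies in $[b_0,b_1]$. There is then $(A',B')\neq0$ of degree less than $b$ with $\ord(A'+B'\psi)\geq2b>j$. The polynomial $AB'-A'B$ has degree less than $j$ and order at least $j$, so it is zero. Hence $(A',B')=R\cdot(A_0,B_0)$ with $\deg R<b-e+i\leq\ord R$, which is absurd.
\end{proof}

\begin{proposition}\label{bb}
Let $Z\subset\PP^e$ be a projective variety over a subfield $L\subset K$, and let $y=(1,y_1,\dots,y_e)\in Z(\M)$. Consider the vectors $Dy$, where $D\in\D$ vanishes on $L$. Suppose that their span over $K$ has a larger dimension than their span over $\M$. Then $Z_{\overline\M}$ contains a rational curve through $y$.
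\end{proposition}

\begin{proof}
Let $\D_L$ be the space of these derivations, and let $\rho\geq1$ be the dimension over $\M$. Choose $D_1,\dots,D_{\rho+1}\in\D_L$ such that the $D_iy$ are independent over $K$ and have rank $\rho$ over $\M$. The linear forms $\sum_i(D_iy_a)\tau_i$, for $1\leq a\leq e$, span a hyperplane $W\subset\M^{\rho+1}$ which is not defined over $K$. Thus $\hgt W>0$.

\emph{The algebra of jets.} Put
\[
E=\exp(\tau_1D_1)\cdots\exp(\tau_{\rho+1}D_{\rho+1}).
\]
This is an $L$-linear automorphism of the ring $\M[[\tau]]$, and it preserves $\mathcal O_v[[\tau]]$. Since $\D_L$ is stable under brackets, $\partial E/\partial\tau_i=E\circ\widetilde D_i$ with $\widetilde D_i\in\D_L[[\tau]]$. So the formal map $\tau\mapsto Ey$ has constant rank $\rho$. After renumbering, $Ey_1,\dots,Ey_\rho$ have independent differentials at $0$, and all the $Ey_a$ are power series over $\M$ in $Ey_1-y_1,\dots,Ey_\rho-y_\rho$.

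Substitute $\tau_i=\sum_{j=1}^k\tau_{ij}\varepsilon^j$, and give $\tau_{ij}$ the weight $j$. For $g\in\M$ and $1\leq j\leq k$, let $g^{[j]}\in\M[\tau_{ij}]$ be the coefficient of $\varepsilon^j$ in $Eg$. It is homogeneous of weight $j$. The $y_a^{[j]}$ generate a graded $\M$-algebra $\A=\bigoplus\A_m$, which is already generated by those with $a\leq\rho$. We estimate the height of the subspace $\A_m$ of $\M[\tau_{ij}]$ in two ways.

\emph{Lower bound.} The terms of lowest ordinary degree of the $y_a^{[j]}$ with $a\leq\rho$ are the independent linear forms $\sum_i(D_iy_a)\tau_{ij}$. For the filtration by ordinary degree we therefore have
\[
\mathrm{gr}\,\A_m=\bigoplus_{e_1+2e_2+\dots+ke_k=m}S^{e_1}W\otimes\dots\otimes S^{e_k}W .
\]
Among the monomials of weight $m$ in these $\rho k$ variables, the mean exponent of a variable of weight $j$ is asymptotic to $m/(\rho kj)$. As $m\to\infty$, Lemma \ref{heights} gives
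\begin{equation}\label{lower}
\frac{\hgt\A_m}{m\dim\A_m}\geq\frac{\hgt W}{\rho k}\Big(1+\frac12+\dots+\frac1k\Big)+o(1).
\end{equation}

\emph{Upper bound.} Suppose that no rational curve passes through $y$. Let $Z$ be defined by equations of degree at most $\delta$. Take $b_1=\delta eb_0$ and $k=2b_1$. Let $\mathfrak d\subset\A$ be the ideal generated by the elements $\Delta_{ab}=\Delta_b(1,Ey_a)$ for $b_0\leq b\leq b_1$. Let $\mathfrak a$ be the ideal generated by the $y_a^{[j]}$ for $j\leq b_1$.

A zero of $\mathfrak d$ over $\overline\M$ gives a $k$-jet of $Z$ at $y$. By Lemma \ref{pade}, it agrees modulo $\varepsilon^{b_1+1}$ with a map $\PP^1\to\PP^e$ of degree at most $eb_0$. On this map the equations of $Z$ become polynomials of degree at most $b_1$ which vanish to order $b_1+1$. So the map takes its values in $Z$, and it is constant. By the Nullstellensatz, $\mathfrak a^\nu\subset\mathfrak d$ for some $\nu$.

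Filter $\A$ by the ideals $\mathfrak d^i\mathfrak a^l+\mathfrak d^{i+1}$, for $i\geq0$ and $0\leq l<\nu$, in lexicographic order. The quotient of index $(i,l)$ is spanned by the products of $i$ elements $\Delta_{ab}$, of $l$ elements $y_a^{[j]}$ with $j\leq b_1$, and of any number of elements $y_a^{[j]}$ with $j>b_1$. Choose a basis of $\A_m$ which is adapted to the filtration and consists of such products.

Fix $v$. Let $c$ be a coordinate of $y$ with $|c|_v=\|y\|_v\geq1$, and put $\xi=y/c$. The $\xi_a^{[j]}$ lie in $\A$ and have norm at most $1$. Hence
\[
\|\Delta_{ab}\|_v=\|c^{2b}\Delta_b(E\xi_0,E\xi_a)\|_v\leq\|y\|_v^{2b}.
\]
Moreover
\[
y_a^{[j]}\equiv c^2\big(\xi_0\xi_a^{[j]}-\xi_a\xi_0^{[j]}\big)\pmod{\mathfrak a},
\]
because a product of several factors of total weight at most $2b_1$ has a factor of weight at most $b_1$. The right-hand side has norm at most $\|y\|_v^2$.

In our basis, replace each $y_a^{[j]}$ with $j>b_1$ by this right-hand side. This change of basis is unipotent, so it preserves the Pl\"ucker vector. Each new basis vector has norm at most $C_v^\nu\|y\|_v^{2m/b_0}$, where $C_v=\max_{a,j}(1,\|y_a^{[j]}\|_v)$. The function $\log C_v$ is integrable, and we obtain
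\begin{equation}\label{upper}
\frac{\hgt\A_m}{m\dim\A_m}\leq\frac{2\hgt y}{b_0}+o(1)=\frac{4\delta e\hgt y}{k}+o(1).
\end{equation}
The harmonic series diverges, so (\ref{lower}) and (\ref{upper}) are incompatible for large $k$.
\end{proof}

\section{Hyperplane and quadric sections}

From now on $d\geq n+2$ and $(F,x)$ is given by Proposition \ref{field}. Let $X'\subset\PP^n_K$ be the Zariski closure of $x$ over $K$. Let $\Lambda\simeq\PP^s$ be its linear span, and let $h$ be its Hilbert function. Thus $h(j)$ is the dimension over $K$ of the space of values at $x$ of the forms of degree $j$ with coefficients in $K$.

Note that $X'$ may be much smaller than $X_F$, since $K$ contains the functions which grow slowly compared with the curve.

\begin{proposition}\label{hyp}
We have $s<n$.
\end{proposition}

\begin{proof}
Take a linear form $Q$ and forms $G_i$ of degree $d-i$ whose coefficients are new parameters. Put
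\[
\Phi=F+\sum_{i=1}^d(w-Q)^iG_i,\qquad Z=\{\Phi=0\}\subset\PP^{n+1}.
\]
By (a), $\Phi$ is a generic form and $(x,Q(x))$ is a generic point of $Z$ over $L=\Qb(\Phi)$. Since $d\geq n+2$, the variety $Z$ is not uniruled. So no rational curve passes through this point.

The map $(F,G,Q)\mapsto(\Phi,Q)$ is a polynomial automorphism. By (b) and (c), for every linear form $Q'$ over $K$ there is $D\in\D$ with $D\Phi=0$ and $DQ=Q'$. The covector $dw-dQ$ takes the value $Q'(x)$ on the vector $D(x,Q(x))$. These vectors therefore span at least $h(1)=s+1$ dimensions over $K$. They are tangent to $Z$, which has dimension $n$. By Proposition \ref{bb}, $s+1\leq n$.
\end{proof}

We shall repeat this argument on a hyperplane containing $\Lambda$, with a variable $w$ of weight two. The difficulty is that $x$ need not be generic in this hyperplane section. The next lemma takes care of that.

Let $R$ be the graded polynomial ring in $n$ variables over $\C$. For $\lambda\in R_d^*$ and a form $G$, let $G\lambda$ be the functional $P\mapsto\lambda(GP)$.

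\begin{lemma}\label{green}
Let $N\subset R_d^*$ be a subspace. If $\lambda\mapsto G\lambda$ is injective on $N$ for a general $G\in R_{d-1}$, then $\lambda\mapsto G'\lambda$ is injective on $N$ for a general $G'\in R_{d-2}$.
\end{lemma}

\begin{proof}
Put $W_\lambda=R_{d-1}\lambda\subset R_1^*$. This is the part of degree $d-1$ of $R/\mathrm{Ann}\,\lambda$, and its dimension is at most $n\leq d-1$. Green's restriction theorem \cite{Gre} implies that if a graded quotient $A$ of $R$ has $\dim A_e\leq e$, then $\ell A_{e-1}=A_e$ for a general linear form $\ell$. Hence, for each $\lambda$ and a general $\ell$,
\begin{equation}\label{span}
\ell R_{d-2}\lambda=W_\lambda .
\end{equation}

Suppose that the conclusion fails. Stratify $\PP(N)$ by smooth varieties on which $\dim W_\lambda$ is constant. There is a stratum $V$ such that a general $G'$ kills some point of $V$. Each $G\in R_{d-1}$ defines a section $\lambda\mapsto G\lambda$ of the vector bundle $W\otimes\mathcal O(1)$ on $V$.

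Let $V_\ell\subset V$ be the open set where (\ref{span}) holds. The sections $\ell G'$ generate the bundle on $V_\ell$. For a general pair $(\ell,G')$, the section $\ell G'$ is therefore transverse to zero on $V_\ell$. It also has a zero there, since a point killed by $G'$ lies in $V_\ell$ for a general $\ell$. A transverse zero persists under small perturbations. So every $G$ close to $\ell G'$ kills a point of $V$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{quad}
We have $h(2)\leq n+s$.
\end{proposition}

\begin{proof}
Let $\eta_1,\dots,\eta_{n-s}$ be a basis of the linear forms vanishing on $\Lambda$, and put $\eta=\sum u_i\eta_i$ with new parameters $u_i$. Choose coordinates on the hyperplane $\{\eta=0\}$ over $\Qb(\eta)$, and change them by a matrix $g$ of new parameters. In these coordinates, let $F'$ be the restriction of $F$ and let $y$ be the point $x$, with first coordinate $1$.

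The condition $(D\eta)|_\Lambda=0$ imposes $s+1$ linear equations on $D\in\D$. When it holds, we can change the values of $D$ on the $u_i$ and on $g$ so that $D\eta=0$ and $Dg=0$. Then $DF'$ is the restriction of $DF$. By (b), the forms $DF'$ fill a subspace of codimension at most $s+1$ over $K$.

Take a quadratic form $Q$ and forms $G_i$ of degree $d-2i$ whose coefficients are new parameters. Put
\[
\Phi=F'+\sum_{i\geq1}(w-Q)^iG_i,\qquad Z=\{\Phi=0\}\subset\PP(1^n,2).
\]
We claim that $\Phi$ is generic, and that $(y,Q(y))$ is a generic point of $Z$ over $\Qb(\Phi)$.

Let $\mathcal S$ be the Zariski closure of $(F',y)$ over $\Qb$. It is invariant under $GL_n$. Its fibre $\Sigma\subset R_d$ over a fixed point $p$ is irreducible, because the stabilizer of $p$ is connected. For $b=1,2$, give $w$ the weight $b$ and consider the map
\[
\psi_b:(F_0,G,Q)\longmapsto F_0+\sum_{i\geq1}(w-Q)^iG_i,
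\]
where $F_0\in\Sigma$, $G_i\in R_{d-bi}$, $Q\in R_b$ and $Q(p)=0$. Its target is the space of weighted forms of degree $d$ which vanish at $(p,0)$.

The rank of $\psi_b$ does not depend on $Q$. Its differential is surjective exactly when $T_{F_0}\Sigma$ and the products $Q'G_1$ with $Q'(p)=0$ span all the forms of $R_d$ vanishing at $p$. When $G_1(p)\neq0$, this means that $\lambda\mapsto G_1\lambda$ is injective on $N=(T_{F_0}\Sigma)^\perp$.

Since $(F,x)$ is generic, a general pointed hypersurface of $\PP^n$ has a pointed hyperplane section in $\mathcal S$. In general coordinates with marked point $(p,0)$, that hyperplane is a graph $w=Q$. So $\psi_1$ is dominant. By Lemma \ref{green}, $\psi_2$ is dominant too. Moving the point $(p,0)$ by $GL_n$ and by translations of $w$ gives the claim.

For even $d$ the variety $Z$ is smooth. For odd $d$ it has a single quotient singularity. Its canonical sheaf $\mathcal O(d-n-2)$ has a nonzero section, which extends to a resolution. So $Z$ is not uniruled, and no rational curve passes through $(y,Q(y))$.

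A derivation $D\in\D$ with $D\Phi=0$ and $DQ=Q'$ exists as soon as $Q'G_1$ is of the form $DF'$. This holds for $Q'$ in a subspace of codimension at most $s+1$. As before, $dw-dQ$ takes the value $Q'(y)$ on the corresponding tangent vector. Proposition \ref{bb} gives
\[
h(2)-(s+1)\leq\dim Z=n-1.
\]
\end{proof}

\section{Proof of the theorem}

The variety $X'$ is geometrically integral, since $K$ is algebraically closed in $\M$. It has positive dimension, since $\hgt x>0$. Its generic point $x$ is also a generic point of $X_F$ over $\Qb(F)$, and $X_F$ is of general type. So $X'$ is not uniruled, and it is not a curve of geometric genus one. The next lemma follows Grauert's proof of the Mordell conjecture over function fields \cite{Gra}.

\begin{lemma}\label{dim}
We have $\dim X'\geq2$. In particular $s\geq3$.
\end{lemma}

\begin{proof}
Otherwise the normalization $C$ of $X'$ is a curve of genus at least two over $K$. Let $P\to C$ be the torsor under $T_C$ of the derivations extending $D_0|_K$. The derivation $D_0:K(C)\to\M$ defines a point $\xi\in P(\M)$. As $C$ is proper and $D_0$ is integral, $\xi\in P(\mathcal O_v)$ for almost all $v$. So every regular function on $P$ takes at $\xi$ a value in $K$.

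Suppose that the torsor is not trivial. The corresponding extension of $\Omega^1_C$ by $\mathcal O_C$ does not split, hence is ample \cite{Gi}, and $P$ is affine. Then $\xi\in P(K)$, which contradicts $\hgt x>0$.

So $P$ has a section $D'$, and $\omega(D_0-D')\in K$ for every regular $1$-form $\omega$ on $C$. The quotient of two independent such forms is not in $K$. Therefore $D_0=D'$ on $K(C)$.

A projective variety over $\overline K$ to which $D_0|_{\overline K}$ extends as a regular derivation descends to the field of constants \cite{Bu}. Since $H^0(C,T_C)=0$, the derivation $D_0$ is the trivial extension for this descent. It therefore kills a nonconstant element of $\overline K(C)$, and also the coefficients of its minimal polynomial over $K(C)$. One of these coefficients is not in $K$, contrary to (d).

Finally $X'\neq\Lambda$, because $X'$ is not uniruled.
\end{proof}

\begin{lemma}\label{hilb}
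A nondegenerate, non-uniruled variety of dimension at least two in $\PP^s$ has Hilbert function $h(j)\geq(s-1)j^2+2$ for $j\geq1$.
\end{lemma}

\begin{proof}
We use Castelnuovo's method. If $h'$ is the Hilbert function of a general hyperplane section, then $h(j)-h(j-1)\geq h'(j)$.

For a surface of degree $e$, the canonical class of a resolution is pseudo-effective. So the geometric genus $g$ of a general curve section satisfies $2g-2\geq e$, and Clifford's theorem gives $e\geq2s-2$. A general section of codimension two consists of $e$ points in linearly general position in $\PP^{s-2}$. They impose at least $\min(e,i(s-2)+1)$ conditions in degree $i$. Hence $h'(1)=s$ and $h'(i)\geq(2i-1)(s-1)$ for $i\geq2$. Summing these gives the bound.

In higher dimension $s\geq4$, and a very general hyperplane section is not uniruled. The case $j=1$ is clear. For $j\geq2$, induction gives
\[
h(j)\geq h'(j)+h'(j-1)+1\geq(s-2)\big(j^2+(j-1)^2\big)+5\geq(s-1)j^2+2 .
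\]
\end{proof}

\begin{proposition}\label{wr}
If $d\geq2s$, then $h(d-2s)\leq(s+1)(n-s)+1$.
\end{proposition}

\begin{proof}
An echelon basis of $\Lambda$ has $c=(s+1)(n-s)$ free entries. In this basis, let $F'$ be the restriction of $F$ and let $y\in\M^{s+1}$ be the point $x$, so that $\hgt y=1$. Consider the $D\in\D$ which kill the free entries. By (b), the forms $DF'$ fill a $K$-subspace $V$ of codimension at most $c$ in the forms of degree $d$ on $\Lambda$. Choose $D_G$ depending linearly on $G\in V$, with $D_GF'=G$.

Let $W\subset V^*\otimes\M$ be the image of the transpose of the map
\[
V\otimes\M\longrightarrow\M^{s+1}/\M y,\qquad G\longmapsto D_Gy.
\]
It has dimension $\rho\leq s$. Differentiating $F'(y)=0$ gives $G(y)=-dF'_y(D_Gy)$, so $W$ contains the evaluation at $y$.

Let $G_1,\dots,G_\rho$ run through a basis of $V$. The vectors $y\wedge D_{G_1}y\wedge\dots\wedge D_{G_\rho}y$ form the tensor product of the Pl\"ucker vector of $W$ with a fixed vector. They are multiplied by $a^{\rho+1}$ when $y$ is replaced by $ay$. By integrality their norms are therefore at most $\|y\|_v^{\rho+1}$. Hence
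\begin{equation}\label{W}
\hgt W\leq s+1 .
\end{equation}

Suppose that $h(d-2s)\geq c+2$. Put $\ell=\sum_{i=0}^s\tau^iY_i$, where the $Y_i$ are the coordinates on $\Lambda$. The condition $\ell^{2s}G\in V\otimes K(\tau)$ imposes at most $c$ linear equations on a form $G$ of degree $d-2s$. So it has two solutions $G_0,G_1$, polynomial in $\tau$, whose values $g_i=G_i(y)$ are independent over $K(\tau)$.

The pairs $(\lambda(\ell^{2s}G_0),\lambda(\ell^{2s}G_1))$, for $\lambda\in W$, form a space $W'\subset\M[\tau]^2$ of dimension $l\leq s$. By Lemma \ref{heights} and (\ref{W}), $\hgt W'\leq s+1$. Write a basis of $W'$ as the rows of a matrix with two columns $\sigma_0,\sigma_1\in\M[\tau]^l$. We take as first row $(q^{2s}g_0,q^{2s}g_1)$, where $q=\ell(y)$ is a polynomial of height $1$.

Any determinant of $l$ derivatives of these columns has coefficients which are integer linear combinations of the Pl\"ucker coordinates of $W'$. So its height is at most $s+1$ if it is nonzero. Since the rows are independent over $\M$, the derivatives of $\sigma_0$ and $\sigma_1$ span $\M(\tau)^l$.

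Assume first that $\sigma_0$ and $\sigma_1$ are independent over $\M(\tau)$. The span of their derivatives of order at most $i$ increases strictly with $i$ until it is the whole space. Hence some nonzero determinant involves only derivatives of order at most $l-2$. It is divisible by $q^{2s-l+2}$, so its height is at least $s+2$. This is a contradiction.

Assume now that they are dependent. Write $\sigma_i=\gamma_i\sigma$, with $\sigma\in\M[\tau]^l$ and with $\gamma_0,\gamma_1$ coprime in $\M[\tau]$. The first entry of $\sigma$ is divisible by $q^{2s}$. So its Wronskian $\mathrm{Wr}(\sigma)$, which is nonzero, is divisible by $q^{2s-l+1}$. For a second variable $\tau'$, the Wronskian with respect to $\tau$ satisfies
\[
\mathrm{Wr}(\sigma_0+\tau'\sigma_1)=(\gamma_0+\tau'\gamma_1)^l\,\mathrm{Wr}(\sigma).
\]
The left-hand side again has height at most $s+1$. On the right, $\mathrm{Wr}(\sigma)$ has height at least $s+1$. The polynomial $\gamma_0+\tau'\gamma_1$ has positive height, because $\gamma_0/\gamma_1=g_0/g_1\notin K(\tau)$. This is again a contradiction.
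\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails, and take $(F,x)$ as in Proposition \ref{field}. By Lemma \ref{dim} we have $s\geq3$. Lemma \ref{hilb} and Proposition \ref{quad} give $4s-2\leq n+s$. So the integer $j=n+2-2s$ satisfies $s\leq j\leq d-2s$. By Lemma \ref{hilb} and Proposition \ref{wr},
\[
(s-1)j^2+2\leq h(d-2s)\leq(s+1)(j+s-2)+1 .
\]
But $(s-1)j^2-(s+1)(j+s-2)$ increases with $j$ for $j\geq s$. At $j=s$ it equals $(s-1)(s^2-2s-2)$, which is positive for $s\geq3$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The pairs $(b,F)$ with $F(g_i(\cdot,b))\equiv0$ form an analytic subset of $B_i\times S_d$. Those for which the curve is defined, nonconstant and not contained in $Y_F$ form an open subset of it, hence a countable union of complex manifolds. If one of these manifolds projected submersively to $S_d$ at some point, a local holomorphic section would give a family of entire curves contradicting Theorem \ref{main}. By Sard's theorem, their images have measure zero.
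\end{proof}

\begin{thebibliography}{99}
\bibitem{BDHS} I. Ben Yaacov, P. Destic, E. Hrushovski, M. Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.
\bibitem{BK} G. B\'erczi, F. Kirwan, \emph{Non-reductive geometric invariant theory and hyperbolicity}, Invent. Math. 235 (2024).
\bibitem{Br} D. Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math. IH\'ES 126 (2017).
\bibitem{Bu} A. Buium, \emph{Differential function fields and moduli of algebraic varieties}, Lecture Notes in Math. 1226, 1986.
\bibitem{Cl} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).
\bibitem{DK} D. Dacunha-Castelle, J.-L. Krivine, \emph{Applications des ultraproduits \`a l'\'etude des espaces et des alg\`ebres de Banach}, Studia Math. 41 (1972).
\bibitem{De} J.-P. Demailly, \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. 7 (2011).
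\bibitem{DMR} S. Diverio, J. Merker, E. Rousseau, \emph{Effective algebraic degeneracy}, Invent. Math. 180 (2010).
\bibitem{Ein} L. Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. 94 (1988).
\bibitem{Gi} D. Gieseker, \emph{$p$-ample bundles and their Chern classes}, Nagoya Math. J. 43 (1971).
\bibitem{Gra} H. Grauert, \emph{Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und Funktionenk\"orper}, Publ. Math. IH\'ES 25 (1965).
\bibitem{Gre} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. 1389, 1989.
\bibitem{Gu} W. Gubler, \emph{Heights of subvarieties over $M$-fields}, in Arithmetic geometry (Cortona, 1994), Cambridge Univ. Press, 1997.
\bibitem{GHX} B. Guo, L. Hou, S.-Y. Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.
\bibitem{GHX2} B. Guo, L. Hou, S.-Y. Xie, \emph{Entire curves on surfaces of log general type}, arXiv:2612.24584.
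\bibitem{OA} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.
\bibitem{RY} E. Riedl, D. Yang, \emph{Applications of a Grassmannian technique to hyperbolicity, Chow equivalency, and Seshadri constants}, J. Algebraic Geom. 31 (2022).
\bibitem{Rou} E. Rousseau, \emph{Weak analytic hyperbolicity of generic hypersurfaces of high degree in $\PP^4$}, Ann. Fac. Sci. Toulouse 16 (2007).
\bibitem{Siu} Y.-T. Siu, \emph{Hyperbolicity of generic high-degree hypersurfaces in complex projective space}, Invent. Math. 202 (2015).
\bibitem{Voi} C. Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. 44 (1996).
\end{thebibliography}

\end{document}
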